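\documentclass{amsart}

\usepackage{amsrefs,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}

\newcommand{\map}{\rightarrow}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rel}{\mathrm{rel}}

\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}

\begin{document}

\title[$C_2$-equivariant and $\R$-motivic stable stems: a short proof]
{A short proof of the comparison between $C_2$-equivariant and $\R$-motivic stable stems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{14F42, 55Q45, 55Q91, 55T15}

\keywords{stable stems, Betti realization, Steenrod algebra, Koszul resolution}

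\begin{abstract}
We give a short proof of the theorem of Belmont, Guillou, and Isaksen that
Betti realization identifies the completed $\R$-motivic and $C_2$-equivariant
stable stems in a range. The proof works directly from the presentations of the
two dual Steenrod algebras.
\end{abstract}

\maketitle

\section{Introduction}

Complex conjugation acts on the complex points of a real variety. The resulting
Betti realization functor \cite{HO16}*{Section 4.4} induces a map
\[
\pi^\R_{s,w} \map \pi^{C_2}_{s,w}
\]
from $\R$-motivic to $C_2$-equivariant stable stems. Following \cite{BGI21}, we
take these groups to be the targets of the mod $2$ Adams spectral sequences,
that is, the homotopy groups of the limits of the Adams towers. Those limits are
the $(2,\eta)$-completed motivic sphere \cite{HKO11}*{Theorem 1} and the
$2$-completed equivariant sphere \cite{HK01}*{Section 6}. Wherever the map is
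bijective, equivariant computations can be replaced by easier motivic ones; see
\cite{GI24}.

Dugger and Isaksen \cite{DI17b} proved bijectivity for $s \geq 3w-5$. They showed
that the cokernel $D$ of the map of cobar complexes is zero in that range.
Belmont, Guillou, and Isaksen \cite{BGI21} reached the sharp range by another
route. They use a theorem of Gheorghe, Wang, and Xu \cite{GWX21} on the cofiber
of $\tau$ to locate the $\tau$-torsion and the $\tau$-indivisible classes in
$\C$-motivic $\Ext$. This bounds two families of classes in a $\rho$-Bockstein
spectral sequence for a summand of equivariant $\Ext$ \cite{GHIR20}. They then
treat some exceptional classes by a Bockstein differential and a permanent cycle
argument, and they compare the two Adams spectral sequences page by page.

The purpose of this article is to show that those steps can be bypassed. We
return to the complex $D$, which is non-zero in the larger range but is still
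acyclic there. One filtration by degree removes $\rho$ and $\tau$ simultaneously
and reduces its acyclicity to the invariants of a polynomial ring. Since $D$ is
the $E_1$-page of the cofiber of the map of Adams towers, the result on homotopy
groups follows at once.

\begin{thm}[Belmont--Guillou--Isaksen]
\label{thm:main}
Realization $\pi^\R_{s,w} \map \pi^{C_2}_{s,w}$ is:
\begin{enumerate}
\item
bijective when $2w-s<5$ and $(s,w) \neq (0,2)$.
\item
injective when $2w-s=5$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:relative} supplies an exact sequence
\begin{equation}
\label{eq:les}
\pi^{\rel}_{s+1,w} \map \pi^\R_{s,w} \map \pi^{C_2}_{s,w} \map \pi^{\rel}_{s,w},
\end{equation}
in which $\pi^{\rel}_{s,w} = 0$ whenever $2w-s<5$ and $(s,w) \neq (0,2)$. In
case (1), both outer groups vanish. In case (2), the left group vanishes unless
$(s,w) = (-1,2)$, and $\pi^\R_{-1,2} = 0$ by Lemma \ref{lem:connectivity}.
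\end{proof}

The bound $5$ arises as $4+1$. The equivariant coefficients that are not motivic
satisfy $2w-s \geq 4$. The cohomology of the Steenrod algebra modulo $\rho$ and
$\tau$ satisfies $2w-s \geq 1$ away from $(s,w) = (0,0)$. Example \ref{ex:sharp}
discusses sharpness.

Only the arrangement of the argument is new. The idea of controlling $2w-s$ by a
vanishing result modulo $\tau$ comes from \cite{BGI21}, and Proposition
\ref{prop:B} is the vanishing statement of their Lemma 2.1. Our direct proof of
it uses the groups $\Ext_P(Q)$ of Novikov and Miller \cite{Novikov67}
\cite{Miller81}, and a Koszul resolution in the manner of Davis and Mahowald
\cite{DM82}. Filtering a comodule by degree is a standard device for vanishing
lines. The cofiber of the comparison map has been studied, as a motivic spectrum,
by Ma \cite{Ma22}.

\subsection{Notation and background}
\label{subsctn:background}

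Let $H$ be the $\R$-motivic mod $2$ Eilenberg--Mac Lane spectrum. Put
$M = \pi_{*,*}H$ and $A = \pi_{*,*}(H \wedge H)$. We write $(t,w)$ for internal
bidegrees. A cochain of cohomological degree $f$ and internal bidegree $(t,w)$
has degree $(s,f,w)$, where $s = t-f$.

We use the following two computations, which also underlie \cite{DI17b} and
\cite{BGI21}.

\smallskip

(I) \cite{V03a} \cite{V03b} \cite{V10}; see \cite{DI17}*{Section 2}.
The ring $M$ is $\F_2[\rho,\tau]$, with $|\rho| = (-1,-1)$ and $|\tau| = (0,-1)$,
and
\[
A = M[\tau_0,\tau_1,\ldots,\xi_1,\xi_2,\ldots] /
(\tau_n^2 + \tau \xi_{n+1} + \rho \tau_{n+1} + \rho \tau_0 \xi_{n+1}).
\]
Here $|\tau_n| = (2^{n+1}-1, 2^n-1)$ and $|\xi_n| = (2^{n+1}-2, 2^n-1)$. As a left
$M$-module, $A$ is free on the monomials in the $\xi_n$ and $\tau_n$ that are
square-free in the $\tau_n$. We call these the basic monomials. The right unit
fixes $\rho$ and sends $\tau$ to $\tau + \rho\tau_0$. With $\xi_0 = 1$, the
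coproduct is
\begin{equation}
\label{eq:coproduct}
\Delta \xi_n = \sum_{i=0}^n \xi_{n-i}^{2^i} \otimes \xi_i,
\qquad
\Delta \tau_n = \tau_n \otimes 1 + \sum_{i=0}^n \xi_{n-i}^{2^i} \otimes \tau_i.
\end{equation}

(II) \cite{HO16}*{Theorem 4.17} \cite{HK01}*{Proposition 6.2 and Theorem 6.41};
see \cite{DI17b}*{Section 2}.
Realization takes $H$ to the Eilenberg--Mac Lane spectrum of the constant Mackey
functor $\underline{\F}_2$. The induced map $(M,A) \map (M^{C_2}, A^{C_2})$ of
Hopf algebroids is injective, and $A^{C_2} = M^{C_2} \otimes_M A$. The
``negative cone'' $N = M^{C_2}/M$ is concentrated in bidegrees $(a,b)$ with
$a \geq 0$ and $b \geq a+2$.

\smallskip

Let $C_\R$ and $C_{C_2}$ be the reduced cobar complexes of these Hopf algebroids.
They are differential graded algebras under concatenation. As left modules over
$M$ and $M^{C_2}$ respectively, both are free on the symbols
$[m_1 | \cdots | m_f]$, where the $m_i$ are basic monomials other than $1$. Hence
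$C_\R$ embeds in $C_{C_2}$, with cokernel
\[
D = C_{C_2}/C_\R \cong N \otimes_M C_\R.
\]
For a Hopf algebra $\Gamma$ over $\F_2$ and a left comodule $V$, we abbreviate
$\Ext_\Gamma(\F_2,V)$ to $\Ext_\Gamma(V)$.

\section{The Steenrod algebra modulo $\rho$ and $\tau$}

The right unit preserves the ideal $(\rho,\tau)$. Therefore
$B = A/(\rho,\tau)$ is a Hopf algebra over $\F_2$, and its cobar complex is
$C_\R/(\rho,\tau)$. As an algebra,
\[
B = \Lambda \otimes P, \qquad
\Lambda = \F_2[\tau_0,\tau_1,\ldots]/(\tau_0^2, \tau_1^2, \ldots), \qquad
P = \F_2[\xi_1,\xi_2,\ldots].
\]
By (\ref{eq:coproduct}), $P$ is both a sub-Hopf algebra and a quotient Hopf
algebra of $B$, and $\Lambda$ is the left $B$-comodule $B \,\square_P\, \F_2$.

Let $Q = \F_2[q_0,q_1,\ldots]$, where $|q_n| = |\tau_n|$, and let $Q^k$ consist of
the homogeneous polynomials of degree $k$. Make $Q$ into a comodule algebra over
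$P$, and hence over $B$, by
\[
\psi(q_n) = \sum_{i=0}^n \xi_{n-i}^{2^i} \otimes q_i.
\]
The following fact is well known; it appears for example in
\cite{AM17}*{Section 4}.

\begin{lemma}
\label{lem:invariants}
$\Ext^0_P(Q) = \F_2[q_0]$.
\end{lemma}

\begin{proof}
The powers of $q_0$ are primitive. Suppose that $p(q_0,\ldots,q_n)$ is primitive
and involves $q_n$, where $n \geq 1$. In the equation $\psi(p) = 1 \otimes p$,
set $\xi_1, \ldots, \xi_{n-1}$ equal to zero. The result is
\[
p(q_0,\ldots,q_{n-1}, q_n + \xi_n q_0) = p(q_0,\ldots,q_{n-1},q_n).
\]
This is impossible, since the left side has positive degree in $\xi_n$.
\end{proof}

\begin{prop}
\label{prop:B}
If $\Ext_B(\F_2)$ is non-zero in degree $(s,f,w)$, then $2w-s \geq 1$ or
$(s,w) = (0,0)$.
\end{prop}

\begin{proof}
The derivation of $\Lambda \otimes Q$ given by $d\tau_n = q_n$ and $dq_n = 0$
defines the Koszul resolution
\[
0 \map \F_2 \map \Lambda \otimes Q^0 \map \Lambda \otimes Q^1 \map
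\Lambda \otimes Q^2 \map \cdots.
\]
It is exact because $\Lambda \otimes Q$ is the tensor product of the complexes
$\F_2[\tau_n, q_n]/(\tau_n^2)$, each with cohomology $\F_2$. It is a sequence of
$B$-comodules because $(1 \otimes d)\Delta\tau_n = \psi(q_n)$.

We have $\Lambda \otimes Q^k \cong B \,\square_P\, Q^k$, so change of rings
\cite{Ravenel86}*{A1.3.13} identifies $\Ext_B(\Lambda \otimes Q^k)$ with
$\Ext_P(Q^k)$. The resolution therefore gives a first quadrant spectral sequence
\[
\Ext^j_P(Q^k) \Longrightarrow \Ext^{j+k}_B(\F_2)
\]
that preserves internal bidegrees.

The value of $t-2w$ is $0$ on each $\xi_n$ and $1$ on each $q_n$. A non-zero class
in $\Ext^j_P(Q^k)$ thus has $t = 2w+k$, and it contributes to the stem
$s = t-j-k = 2w-j$. In other words, $2w-s = j \geq 0$. If $j=0$, then the class is
$q_0^k$ by Lemma \ref{lem:invariants}, and $(s,w) = (0,0)$.
\end{proof}

\section{The negative cone}

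The next argument uses the bidegrees in which $N$ lives, but no formula for its
module or comodule structure.

\begin{prop}
\label{prop:D}
If $2w-s<5$ and $(s,w) \neq (0,2)$, then $H^{s,f,w}(D) = 0$ for all $f$.
\end{prop}

\begin{proof}
Let $F_k N$ be the sum of the groups $N_{a,b}$ with $a+b \leq k$. Then
$F_1 N = 0$, and both $\rho$ and $\tau$ carry $F_k N$ into $F_{k-1} N$. Since
$C_\R$ is free over $M$, the modules $F_k D = F_k N \otimes_M C_\R$ form an
exhaustive filtration of $D$.

Let $x$ belong to $F_k N$. Its differential in $D$ is a sum of terms $x'[m]$,
where $m \neq 1$ is a basic monomial. Every such $m$ has $t+w>0$, so each $x'$
belongs to $F_{k-1} N$. For $c$ in $C_\R$, the Leibniz rule gives
\[
d(xc) \equiv x \, dc \pmod{F_{k-1} D}.
\]
Thus $F_k D$ is a subcomplex, and $F_k D/F_{k-1} D$ is the tensor product over
$\F_2$ of the vector space $F_k N/F_{k-1} N$ with the cobar complex of $B$.
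Consequently,
\[
H^{s,f,w}(F_k D/F_{k-1} D) \cong
\bigoplus_{a+b=k} N_{a,b} \otimes \Ext_B^{s-a,f,w-b}(\F_2).
\]

Suppose that one of these summands is non-zero. By (II), we have $2b-a \geq 4$,
with equality only for $(a,b) = (0,2)$. By Proposition \ref{prop:B}, we have
$2(w-b)-(s-a) \geq 0$, with equality only for $(s,w) = (a,b)$. Adding these
inequalities gives $2w-s \geq 4$, with equality only for $(s,w) = (0,2)$. This
contradicts the hypothesis.

Induction on $k$ now shows that $H^{s,f,w}(F_k D) = 0$ for all $k$, and
cohomology commutes with the union.
\end{proof}

\section{The Adams tower}

Consider a tower of spectra $\cdots \map Z_1 \map Z_0 \map Z_{-1} = 0$, and let
$L_f$ be the fiber of $Z_f \map Z_{f-1}$. Its $E_1$-page is
$E_1^{s,f} = \pi_s L_f$, with differential $d_1$ equal to the composite
\[
\pi_s L_f \map \pi_s Z_f \map \pi_{s-1} L_{f+1}.
\]
Its $E_2$-page is the cohomology of $d_1$. We need the following form of the
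connectivity lemma of Bousfield and Kan \cite{BK72}*{Chapter IX, Section 5}. It
requires no finiteness or convergence hypothesis.

\begin{lemma}
\label{lem:tower}
If $E_2^{s,f}$ and $E_2^{s+1,f}$ are zero for all $f$, then the homotopy limit
$Z$ of the tower has $\pi_s Z = 0$.
\end{lemma}

\begin{proof}
We show by induction on $f$ that $\pi_s Z_{f+1} \map \pi_s Z_f$ is zero. This is
trivial for $f=-1$. For $f \geq 0$, let $x$ lie in the image. By induction, $x$
maps to zero in $\pi_s Z_{f-1}$, so it comes from some $y$ in $\pi_s L_f$. Since
$x$ lifts to $Z_{f+1}$, we have $d_1 y = 0$. Then $y$ is a $d_1$-boundary by
hypothesis. In particular, $y$ comes from $\pi_{s+1} Z_{f-1}$, so $x=0$.

The same argument applies to $\pi_{s+1}$. Both outer terms therefore vanish in
the Milnor sequence
\[
0 \map {\lim_f}^1 \, \pi_{s+1} Z_f \map \pi_s Z \map \lim_f \pi_s Z_f \map 0.
\qedhere
\]
\end{proof}

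Let $\overline{H}$ be the fiber of the unit $S^{0,0} \map H$, and let $T_f$ be the
cofiber of $\overline{H}^{\wedge (f+1)} \map S^{0,0}$. Fix a weight $w$, and let
$X_f$ be the ordinary spectrum of maps from $S^{0,w}$ to $T_f$. The spectra $X_f$
form the motivic Adams tower in weight $w$. Its $E_1$-page is the weight $w$ part
of $C_\R$, and its homotopy limit $X$ has $\pi_s X = \pi^\R_{s,w}$.

The same construction in equivariant spectra gives a tower $Y_f$. Its $E_1$-page
is the weight $w$ part of $C_{C_2}$, and its homotopy limit $Y$ has
$\pi_s Y = \pi^{C_2}_{s,w}$. Realization is exact and symmetric monoidal, and it
preserves the spheres $S^{s,w}$ and the Eilenberg--Mac Lane spectrum. It
therefore induces a map of towers $X_f \map Y_f$, which on $E_1$-pages is the
inclusion of $C_\R$ into $C_{C_2}$.

Define $\pi^{\rel}_{s,w}$ to be $\pi_s$ of the cofiber of $X \map Y$.

\begin{prop}
\label{prop:relative}
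The groups $\pi^{\rel}_{s,w}$ fit into the exact sequence (\ref{eq:les}). They
are zero when $2w-s<5$ and $(s,w) \neq (0,2)$.
\end{prop}

\begin{proof}
The exact sequence is that of the cofiber. Homotopy limits of spectra preserve
cofiber sequences, so this cofiber is the homotopy limit of the cofibers $Z_f$ of
$X_f \map Y_f$. Because $C_\R \map C_{C_2}$ is injective, the long exact
sequences of the layers identify the $E_1$-page of the tower $Z_f$ with the
weight $w$ part of the complex $D$.

If $(s,w)$ satisfies the hypotheses, then so does $(s+1,w)$. Proposition
\ref{prop:D} gives $E_2^{s,f} = E_2^{s+1,f} = 0$ for all $f$, and Lemma
\ref{lem:tower} applies.
\end{proof}

The remaining ingredient is a weak form of Morel's connectivity theorem
\cite{Morel05}, which can be read off from the cobar complex.

\begin{lemma}
\label{lem:connectivity}
If $s < w-1$, then $\pi^\R_{s,w} = 0$.
\end{lemma}

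\begin{proof}
The value of $t-w$ is non-negative on $M$, and it is at least $1$ on every basic
monomial other than $1$. Hence $C_\R$ is concentrated in degrees with
$t-w \geq f$, that is, with $s \geq w$. Apply Lemma \ref{lem:tower} to the tower
$X_f$.
\end{proof}

\begin{ex}
\label{ex:sharp}
The exception in Theorem \ref{thm:main} is necessary. Lemma
\ref{lem:connectivity} gives $\pi^\R_{0,2} = 0$. On the other hand, $C_2$ acts on
the equivariant sphere $S^{2,2}$ by a map of degree $1$. The transfer of the
classical unit to $\pi^{C_2}_{0,2}$ therefore has underlying degree $2$, so it is
non-zero.

The bound cannot be improved either. Belmont, Guillou, and Isaksen show in
\cite{BGI21}*{Section 4} that realization fails to be surjective in the degrees
$(8k+1,4k+3)$ for $k \geq 1$, all of which lie on the line $2w-s=5$.
\end{ex}

\end{document}
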